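\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\Z{\mathbb Z}
\def\E{\mathbb E}
\def\HH{\mathbb H}
\def\G{\mathsf G}
\def\O{\Omega}
\def\eps{\varepsilon}

\begin{document}

\title[Interpolation of Bergman spaces]{Interpolation of Bergman spaces beyond the range of the Bergman projector: Lorentz cones and Siegel domains of type II}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when the weighted Bergman spaces of the tube domain over the Lorentz cone of $\R^n$ interpolate. Without weight, $[A^{p_0},A^{p_1}]_\theta=A^p$ if and only if $p_1<4+\frac4{n-2}$, although the Bergman projector is unbounded for exponents $\geq 3+\frac4{n-2}$. The obstruction transfers to every Siegel domain over a homogeneous cone other than a product of half-lines. In particular, the Bergman spaces of a homogeneous Siegel domain form an interpolation scale only when it is a product of domains of rank one.
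\end{abstract}
\maketitle

\section{Introduction}
Let $A^p$ be the space of holomorphic $L^p$ functions on a domain $D$. We ask whether these spaces interpolate as Lebesgue spaces do, that is, whether
\begin{equation}\label{main}
[A^{p_0},A^{p_1}]_\theta=A^p,\qquad \frac1p=\frac{1-\theta}{p_0}+\frac\theta{p_1},\quad p_0<p_1 .
\end{equation}
This is true when one projector onto the holomorphic functions is bounded on both $L^{p_0}$ and $L^{p_1}$. On irreducible symmetric domains of higher rank, Bergman projectors are bounded only in a finite range, and the problem is to decide what happens outside it.

D. B\'ekoll\'e, J. Gonessa and C. Nana \cite{BGN03} proved \eqref{main} on tube domains over symmetric cones for $p_1<2+\nu/(\frac nr-1)$, in the notation of section 2. They studied mixed norms in \cite{BGN20} and the real method in \cite{BGN18}, where they ask for an extension of their theorem. See \cite{CP} for homogeneous Siegel domains. For Lorentz cones, the range of the projector is known \cite{BBGR,BoNa,BGN17}, thanks to the decoupling theorem of \cite{BD}. To our knowledge, no case of \eqref{main} with $p_1$ beyond the range of the projectors had been decided on these domains.

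We solve the problem completely for tube domains over Lorentz cones, and we show that \eqref{main} fails for large $p_1$ in every rank $r\geq2$. The method comes from \cite{BGN17}. There, the boundedness of a projector is replaced, as in \cite{BBGRS}, by a Hardy type inequality, which is then integrated over the tube slices of a Siegel domain. We use the slices to carry an obstruction from tube domains to domains of type II. For the positive result, we reduce \eqref{main} to a different Hardy type inequality, which survives the failure of the projector.

\section{Description of the domains and of the spaces. Statement of the main results}

\subsection{Homogeneous cones}
We use Vinberg's description, with the conventions of \cite{NT}. Let $\mathcal U=\bigoplus_{i,j\leq r}\mathcal U_{ij}$ be a $T$-algebra of rank $r$, with $\mathcal U_{ii}=\R c_i$, $\dim\mathcal U_{ij}=n_{ij}$ and $|x|^2={\rm tr}(xx^\star)$. Let $H$ be its group of upper triangular elements with positive diagonal, and $V\simeq\R^n$ its space of Hermitian elements. The cone and its dual are
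$$\O=\{ss^\star:s\in H\},\qquad \O^*=\{h^\star h:h\in H\},$$
and $(ss^\star|h^\star h)=|hs|^2$. Put $n_j=\sum_{i<j}n_{ij}$, $m_j=\sum_{i>j}n_{ji}$, $\tau_j=1+\frac{m_j+n_j}2$ and $Q_j(ss^\star)=s_{jj}^2$. The invariant measure $\prod Q_j^{-\tau_j}dy$ corresponds to the left Haar measure of $H$. Hence, for $\nu\in\R^r$ with $\nu_j>\frac{m_j}2$,
\begin{equation}\label{mu}
d\mu_\nu(y):=\prod_jQ_j(y)^{\nu_j-\tau_j}dy=c\prod_j s_{jj}^{2\nu_j-m_j-1}ds,\qquad y=ss^\star .
\end{equation}
We assume that $k:=n_r\geq1$. This holds if $\O$ is irreducible and $r\geq2$. It can be arranged by renumbering unless $\O$ is a product of half-lines. The critical exponent is
$$q^*=2+\frac{4\nu_r}k .$$

\subsection{Siegel domains of type II}
Let $\Phi$ be a $V^{\C}$-valued Hermitian form on $\C^m$ such that $\Phi(u):=\Phi(u,u)\in\overline\O\setminus\{0\}$ for $u\neq0$. The Siegel domain is
$$D=\{(z,u):\Im z-\Phi(u)\in\O\}.$$
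We do not assume that it is homogeneous. For $m=0$ it is the tube domain $T_\O=V+i\O$. The \emph{slices} of a function $F$ on $D$ are the functions $F_u(z)=F(z+i\Phi(u),u)$ on $T_\O$. The Banach space $A^{p,q}_\nu(D)$ consists of the holomorphic $F$ for which
$$\|F\|_{p,q}=\left(\int_{\C^m}\int_\O\|F_u(\cdot+iy)\|_{L^p(V)}^q\,d\mu_\nu(y)\,du\right)^{1/q}$$
is finite, with the usual change if $q=\infty$. We write $A^p_\nu=A^{p,p}_\nu$. Our $\nu$ is the weight on the slices, called $\nu-\frac b2$ in \cite{BGN17}. The unweighted case is $\nu=\tau$.

\subsection{Example}
For an irreducible symmetric cone with determinant $\Delta$ and a real weight $\nu>\frac nr-1$, we have $d\mu_\nu=\Delta^{\nu-n/r}dy$, $k=2(\frac nr-1)$ and
$$q^*=2q_\nu,\qquad q_\nu=1+\frac\nu{\frac nr-1}>2 .$$
The Lorentz cone, for which $r=2$ and $k=n-2$, is
$$\Lambda_n=\{(y_1,y',y_2)\in\R\times\R^k\times\R:\ y_2>0,\ \Delta=y_1y_2-|y'|^2>0\}.$$
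For $p\geq2$, its Bergman projector is bounded on $L^p_\nu$ exactly when $p<\min\{q^*,2+\frac{2(\nu+1)}k\}$. This bound is smaller than $q^*$ whenever $\nu>1$.

\subsection{Statement of the results}
Throughout, $0<\theta<1$, $\frac1p=\frac{1-\theta}{p_0}+\frac\theta{p_1}$ and $\frac1q=\frac{1-\theta}{q_0}+\frac\theta{q_1}$. An \emph{interpolation space} for a couple $(X_0,X_1)$ is an intermediate space on which every linear operator bounded on $X_0$ and $X_1$ is bounded. We write
$$K(\rho,F)=\inf\{\|F^0\|_{X_0}+\rho\|F^1\|_{X_1}:F=F^0+F^1\}.$$

\begin{thm}\label{A}
Let $1\leq p_0\leq p_1\leq\infty$ with $p_0<\infty$ and $p_1\geq2$, and let $1\leq q_0<q_1\leq\infty$. Put $X_i=A^{p_i,q_i}_\nu(D)$ and $X=A^{p,q}_\nu(D)$. If $q_1\geq q^*$, there is no constant $C$ such that
\begin{equation}\label{K}
K(\rho,F)\leq C\rho^\theta\|F\|_X\qquad(F\in X,\ \rho>0).
\end{equation}
Moreover, $X$ is not an interpolation space for $(X_0,X_1)$.
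\end{thm}

For Lorentz cones this is the only obstruction.

\begin{thm}\label{B}
Let $D=T_{\Lambda_n}$ with $n\geq3$, let $\nu>\frac n2-1$ be real, and let $1\leq p_0<p_1\leq\infty$. The following assertions are equivalent.
\begin{enumerate}
\item $p_1<2+\frac{4\nu}{n-2}$.
\item $[A^{p_0}_\nu,A^{p_1}_\nu]_\theta=A^p_\nu$.
\item $(A^{p_0}_\nu,A^{p_1}_\nu)_{\theta,p}=A^p_\nu$.
\item $A^p_\nu$ is an interpolation space for $(A^{p_0}_\nu,A^{p_1}_\nu)$.
\end{enumerate}
\end{thm}

On the mixed norm scale, the exponent $q^*$ is sharp in every rank.

\begin{cor}\label{C}
Let $D$ be a homogeneous Siegel domain.
\begin{enumerate}
\item The unweighted spaces satisfy \eqref{main} for all $1<p_0<p_1<\infty$ if and only if $D$ is a product of domains of rank one.
\item Let $\O$ be an irreducible symmetric cone of rank $r\geq2$, let $\nu>\frac nr-1$ be real and $2\leq q_0<q_1$. Then $[A^{2,q_0}_\nu,A^{2,q_1}_\nu]_\theta=A^{2,q}_\nu$ if and only if $q_1<q^*$.
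\end{enumerate}
\end{cor}

\begin{cor}\label{D}
Let $\mathcal D$ be an irreducible bounded symmetric domain of rank $r\geq2$, with the standard weight $h(z,z)^\alpha$, $\alpha>-1$. Let $k$ be associated with its cone. Then \eqref{main} fails if $p_1\geq4+\frac{4(\alpha+1)}k$. If $\mathcal D$ is a Lie ball, \eqref{main} holds for all other $1\leq p_0<p_1$.
\end{cor}

For $r\geq3$, and for domains of type II, we do not decide \eqref{main} when $p_1$ lies between the range of the projectors and $q^*$.

Several ingredients have earlier sources. Random sums over separated frequencies were used in \cite{BBGR} to show that $q<2q_\nu$ is necessary for the boundedness of the projector. The two competing norms of Lemma \ref{sums} are those of Rosenthal \cite{Ro}, and the slowly varying cutoffs are in the spirit of de Leeuw's theorem. Averaging entropy over scales comes from \cite{HS}, and submodularity is applied to projections in \cite{BH}. The perturbation argument of section 6 is Shneiberg's \cite{Sh}.

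Section 3 contains the estimates on cones and tube domains that lead to Theorem \ref{A}, which is proved in section 4. Section 5 establishes the Hardy type inequality. In section 6 we deduce Theorem \ref{B} and the corollaries.

\section{Analysis on homogeneous cones and on tube domains}
In sections 3 and 4 the exponents are those of Theorem \ref{A}, with $q_1\geq q^*$. Implicit constants do not depend on the parameters $M$ and $\eps$ introduced below.

\subsection{A family of exponentials}
Write $s\in H$ as $s'+s''+s_{rr}c_r$, where $s'$ consists of the first $r-1$ columns and $s''\in\bigoplus_{i<r}\mathcal U_{ir}\simeq\R^k$. To $y=ss^\star$ we attach
$$\beta=|s'|^2,\qquad t=s_{rr}^2,\qquad v=-s''/s_{rr}.$$
By \eqref{mu}, the image of $\mu_\nu$ under this map is
\begin{equation}\label{image}
c\,\beta^{A-1}\,t^{\nu_r+k/2-1}\,d\beta\,dt\,dv\qquad\text{for some }A>0 .
\end{equation}
For $\omega\in\R^k$ and $\delta>0$, let $\xi_\omega=h^\star h\in\O^*$, where $h=c_1+\dots+c_{r-1}+\omega+\delta^{1/2}c_r$. Computing $|hs|^2$, we find
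$$(y|\xi_\omega)=\beta+t|\omega-v|^2+\delta t .$$

Let $N\geq2$ be an integer. From now on $\omega$ runs through the $M=N^k$ points of $N^{-1}\Z^k\cap[0,1)^k$. We put $\bar q=\max(q,q^*)$ and define $\delta$ by
$$M\delta^{-\nu_r}=M^{\bar q/2}.$$
Then $\delta\leq N^{-2}$, with equality if $q\leq q^*$. Let $B\subset\O$ be the bounded set where $\beta\leq1$, $|v|\leq k+1$ and $1\leq t\leq2/\delta$. Finally, let $\ell=(\log M)^{1/q_1}$ if $q_1=q^*$, and $\ell=1$ otherwise.

\begin{lem}\label{sums}
Let $S(y)=\sum_\omega e^{-2(y|\xi_\omega)}$. For complex numbers $a_\omega$, let $\bar a=M^{-1}\sum|a_\omega|$.
\begin{enumerate}
\item $\int S^{q/2}d\mu_\nu\lesssim M^{\bar q/2}\log M$. The logarithm can be dropped if $q<q^*$.
\item $\big\|\max_\omega|a_\omega|e^{-(\cdot|\xi_\omega)}\big\|_{L^{q_0}(B,\mu_\nu)}\gtrsim M^{\bar q/(2q_0)}\,\bar a$.
\item $\big\|\big(\sum_\omega|a_\omega|^2e^{-2(\cdot|\xi_\omega)}\big)^{1/2}\big\|_{L^{q_1}(B,\mu_\nu)}\gtrsim M^{1/2}\ell\,\bar a$.
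\end{enumerate}
\end{lem}

\begin{proof}
(1) Integrating \eqref{image} in $\beta$ and $v$ gives, for $\rho>0$ and $f\geq0$,
$$\int e^{-\rho(y|\xi_\omega)}f(t)\,d\mu_\nu=c_\rho\int_0^\infty e^{-\rho\delta t}f(t)\,t^{\nu_r-1}dt .$$
If $q\leq2$, then $S^{q/2}\leq\sum e^{-q(y|\xi_\omega)}$, whose integral is $cM\delta^{-\nu_r}$. If $q>2$, we apply the bound $S\lesssim1+M(1+t)^{-k/2}$ to the factor $S^{q/2-1}$ and get
$$\int S^{q/2}d\mu_\nu\lesssim M\delta^{-\nu_r}+M^{q/2}\int_0^\infty e^{-2\delta t}(1+t)^{-k(q-2)/4}\,t^{\nu_r-1}dt .$$
For $q\geq q^*$, the last integral is $O(\log M)$ and $\bar q=q$. For $q<q^*$, it is $O(\delta^{k(q-2)/4-\nu_r})=O(M^{1-q/2}\delta^{-\nu_r})$.

(2) The sets where $\beta\leq1$, $1\leq\delta t\leq2$ and $|v-\omega|<\delta^{1/2}/2$ are disjoint subsets of $B$. Each has measure $c\delta^{-\nu_r}$, and $(y|\xi_\omega)\leq4$ on the set of index $\omega$. It remains to note that $\sum|a_\omega|^{q_0}\geq M\bar a^{q_0}$.

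(3) For $\beta\leq1$ and $1\leq t\leq1/\delta$, the mean of $e^{-2(y|\xi_\omega)}$ over $|v|\leq k+1$ is $\gtrsim t^{-k/2}$. This settles the case $q_1=\infty$. Otherwise, by Jensen's inequality, the $q_1$-th power of the norm is at least a constant times
$$\Big(\sum|a_\omega|^2\Big)^{q_1/2}\int_1^{1/\delta}t^{k(q^*-q_1)/4-1}dt\gtrsim (M\bar a^2)^{q_1/2}\ell^{q_1}.\qedhere$$
\end{proof}

\subsection{Coefficients of functions on the tube domain}
Choose a basis $\eta_1,\dots,\eta_n$ of $V$ inside $\O^*$, and a large integer $N_0$. The function $\chi(z)=\prod_l(1-i(z|\eta_l))^{-N_0}$ satisfies $\chi(0)=1$, and
\begin{equation}\label{chi}
|\chi(z+i\Phi(u))|\lesssim(1+|z|+|u|^2)^{-N_0}\qquad(z\in\overline{T_\O}).
\end{equation}
Let $\psi\neq0$ be entire and real on $V$, with $\widehat\psi\in C_c^\infty$. After dilating $\psi$, we may assume that $\int_V\chi\psi^2\neq0$. For $\eps>0$ and $f\in A^{p_i,q_i}_\nu(T_\O)$, set
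$$a_\omega(f)=\eps^n\int_Vf(x+iy)\,e^{-i(x+iy|\xi_\omega)}\,\psi(\eps(x+iy))^2\,dx .$$
By the mean value property, $f$ is bounded on the tube over any compact subset of $\O$. So $a_\omega(f)$ does not depend on $y\in\O$, by Cauchy's theorem. Let $\bar a(f)=M^{-1}\sum|a_\omega(f)|$.

\begin{prop}\label{tube}
If $\eps$ is small enough in terms of $M$, then
$$\bar a(f)\lesssim\eps^{n/p_0}M^{-\bar q/(2q_0)}\|f\|_{p_0,q_0},\qquad \bar a(f)\lesssim\eps^{n/p_1}M^{-1/2}\ell^{-1}\|f\|_{p_1,q_1}.$$
\end{prop}

\begin{proof}
Take $\eps$ so small that $\eps|y|\leq1$ on $B$. For $y\in B$, put $f_y=f(\cdot+iy)$ and $\psi_y=\psi(\eps(\cdot+iy))$. Then $\|\psi_y\|_\rho\lesssim\eps^{-n/\rho}$ for $1\leq\rho\leq\infty$, and H\"older's inequality gives
$$|a_\omega(f)|e^{-(y|\xi_\omega)}\lesssim\eps^{n/p_0}\|f_y\|_{p_0}.$$
For small $\eps$, the functions $\psi_ye^{-i(\cdot|\xi_\omega)}$ have disjoint spectra. By Bessel's inequality, and since $p_1\geq2$,
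$$\Big(\sum|a_\omega(f)|^2e^{-2(y|\xi_\omega)}\Big)^{1/2}\lesssim\eps^{n/2}\|f_y\psi_y\|_2\lesssim\eps^{n/p_1}\|f_y\|_{p_1}.$$
Now apply assertions (2) and (3) of Lemma \ref{sums}.
\end{proof}

\section{Proof of Theorem \ref{A}}
We first reduce the second assertion to the first.

\begin{lem}
If $X$ is an interpolation space for $(X_0,X_1)$, then \eqref{K} holds.
\end{lem}

\begin{proof}
By \cite[Theorem 2.4.2]{BL}, $\|T\|_X\leq C\max_i\|T\|_{X_i}$ for all operators $T$ on the couple. The norm of $(z,u)\mapsto\chi(\eps z)$ in $X_i$ is $c_i\eps^{-e_i}$, where $e_i=\frac n{p_i}+\frac{m+\sum\nu_j}{q_i}$. Since $e_0>e_1$, for every $\rho>0$ a multiple $G$ of one of these functions satisfies
$$\|G\|_X=1,\qquad\|G\|_{X_0}\lesssim\rho^\theta,\qquad\|G\|_{X_1}\lesssim\rho^{\theta-1}.$$
Given $F\in X$, the Hahn--Banach theorem provides a functional $\lambda$ with $|\lambda|\leq K(\rho,\cdot)$ and $\lambda(F)=K(\rho,F)$. The operator $\lambda(\cdot)G$ has norm $\lesssim\rho^\theta$ on $X_0$ and on $X_1$, hence on $X$. Applying it to $F$ gives \eqref{K}.
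\end{proof}

Assume now that \eqref{K} holds. Fix $M$, and then $\eps$ as in Proposition \ref{tube}. There is $c_0>0$, independent of $M$ and $\eps$, such that
\begin{equation}\label{nonzero}
\Big|\int_V\chi(x+i\eps\Phi(u))\psi(x)^2dx\Big|\gtrsim1\qquad\text{on }U=\{u:\eps|u|^2\leq c_0\}.
\end{equation}
We have $|U|\simeq\eps^{-m}$; if $m=0$, then $U$ is a point of mass one. Define a seminorm on $X_0+X_1$ by
$$\mathcal A(F)=\frac1{|U|}\int_U\bar a(F_u)\,du .$$
Apply Proposition \ref{tube} to each slice, and H\"older's inequality in $u$. This gives $\mathcal A\lesssim C_i\|\cdot\|_{X_i}$, with
$$C_0=\eps^{\frac n{p_0}+\frac m{q_0}}M^{-\bar q/(2q_0)},\qquad C_1=\eps^{\frac n{p_1}+\frac m{q_1}}M^{-1/2}\ell^{-1}.$$
By \eqref{K} with $\rho=C_1/C_0$,
\begin{equation}\label{test}
\mathcal A(F)\lesssim C_0^{1-\theta}C_1^\theta\|F\|_X .
\end{equation}

We test this on a random function. For each $\omega$, choose linear coordinates $u'$ on $\C^m$ such that $2(\Phi(u)|\xi_\omega)=|u'|^2$. Let $g_\omega$ be a partial sum of the series $\sum_\gamma\zeta_{\omega,\gamma}u'^\gamma/\sqrt{\gamma!}$, where all the $\zeta_{\omega,\gamma}$ are independent standard complex Gaussians. The Gaussian variable $\tilde g_\omega(u)=g_\omega(u)e^{-(\Phi(u)|\xi_\omega)}$ has variance at most $1$. If the partial sum is long enough, this variance is at least $\frac12$ on $U$. Put
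$$F(z,u)=\chi(\eps z)\sum_\omega e^{i(z|\xi_\omega)}g_\omega(u),$$
so that
$$F_u(z)=\chi(\eps(z+i\Phi(u)))\sum_\omega\tilde g_\omega(u)e^{i(z|\xi_\omega)} .$$

The coefficient $a_\omega(F_u)$ is a linear combination of the independent variables $\tilde g_{\omega'}(u)$. Letting $y\to0$ in its definition, we see that $\tilde g_\omega(u)$ is multiplied by the integral in \eqref{nonzero}. Hence $\E\mathcal A(F)\gtrsim1$.

On the other hand, $F_u(x+iy)$ is Gaussian with variance at most $|\chi(\eps(x+iy+i\Phi(u)))|^2S(y)$. Use its moment of order $\max(p,q)$, Minkowski's inequality and \eqref{chi}. We obtain
$$\E\|F\|_X^q\lesssim\eps^{-\frac{nq}p-m}\int S^{q/2}d\mu_\nu .$$
Take expectations in \eqref{test}. The powers of $\eps$ cancel, and Lemma \ref{sums} yields
$$1\lesssim M^{\frac\theta2\left(\frac{\bar q}{q_1}-1\right)}\ell^{-\theta}(\log M)^{1/q},$$
where the last factor is absent if $q<q^*$. If $q_1>\bar q$, the power of $M$ is negative. Otherwise $q_1=q^*>q$, and the right-hand side is $(\log M)^{-\theta/q_1}$. In both cases we reach a contradiction as $M\to\infty$. \qed

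\section{A Hardy type inequality for tube domains over Lorentz cones}

\subsection{The fibres over the half-plane}
Write the points of $T_{\Lambda_n}$ as $z=(z_1,\zeta,w)$. Here $w$ lies in the upper half-plane $\HH$, and $t=\Im w$. We denote area measure by $dw$. The Heisenberg group $\G=\R^k\times\R^k\times\R$, with product
$$(a,b,x)(a',b',x')=(a+a',b+b',x+x'+b\cdot a'-a\cdot b'),$$
acts on the tube by
$$(a,b,x)\cdot z=(z_1+x+a\cdot b+2b\cdot\zeta+|b|^2w,\ \zeta+a+bw,\ w).$$
Let $\mathcal H=L^2([1,2]\times\R^k,\lambda^{-k/2}d\lambda\,d\eta)$ and
$$e_z(\lambda,\eta)=\exp i\Big(\lambda z_1+\eta\cdot\zeta+\frac{w|\eta|^2}{4\lambda}\Big).$$
For $G\in\mathcal H$ and $g\in\G$, put
$$V_wG(g)=c\,t^{k/4}\int G\,e_{g\cdot(0,0,w)}\,d\lambda\,d\eta .$$
Let $\Pi$ be the Fourier projection onto $[1,2]$ in the variable $x$. It is bounded on $L^p(\G)$ for $1<p<\infty$. Convolution is $f*\varphi(g)=\int f(gh^{-1})\varphi(h)\,dh$.

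\begin{lem}\label{fock}
For a suitable constant $c$, the following hold.
\begin{enumerate}
\item $V_w$ is an isometry of $\mathcal H$ into $L^2(\G)$.
\item $V_{w'}V_w^*f=(\Pi f)*\varphi_{w',w}$, where $\varphi_{w',w}$ depends continuously on $(w',w)$ in the Schwartz class. Convolution by $\varphi_{w',w}$ is a contraction of $L^2(\G)$.
\item For each map $\phi(w)=x_0+t_0w$ with $x_0\in\R$ and $t_0>0$, there is a unitary operator $U_\phi$ such that $(V_{\phi(w)}U_\phi G)\circ\alpha_\phi=V_wG$. Here $\alpha_\phi$ is the measure preserving automorphism
$$\alpha_\phi(a,b,x)=(t_0^{1/2}a-x_0t_0^{-1/2}b,\ t_0^{-1/2}b,\ x).$$
\end{enumerate}
\end{lem}

\begin{proof}
For $g=(a,b,x)$ we have
$$e_{g\cdot z}(\lambda,\eta)=e^{i(\lambda(x+a\cdot b)+\eta\cdot a)}e_z(\lambda,\eta+2\lambda b).$$
Plancherel's formula in $(x,a)$, followed by a Gaussian integral in $b$, gives (1). The same identity shows that $V_{w'}V_w^*$ commutes with left translations. Its kernel is an integral over $\lambda\in[1,2]$ of $e^{i\lambda x}$ times a Gaussian in $(a,b)$. Replace the indicator of $[1,2]$ by a function in $C_c^\infty(0,\infty)$ with values in $[0,1]$ and equal to $1$ on $[1,2]$. This defines $\varphi_{w',w}$. The contraction property follows from (1), which holds for any interval of $\lambda$. For (3), take
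$$U_\phi G(\lambda,\eta)=t_0^{k/4}e^{-ix_0|\eta|^2/(4\lambda)}G(\lambda,t_0^{1/2}\eta).\qedhere$$
\end{proof}

Identify $G$ with $V_iG$. For $1<p<\infty$, let $\mathcal M^p$ be the range of the projector $V_iV_i^*$ on $L^p(\G)$. By Lemma \ref{fock}, $V_w$ and $V_w^*$ extend to bounded operators between $\mathcal M^p$ and $L^p(\G)$, and
$$V_w^*V_w=I,\qquad V_{w'}G=(V_wG)*\varphi_{w',w}.$$
Put $\|G\|_{w,p}=\|V_wG\|_p$. These norms are uniformly equivalent for points $w$ at bounded hyperbolic distance from each other. By assertion (3), the projectors $V_wV_w^*$ are uniformly bounded on $L^p(\G)$. Consequently $\|\cdot\|_{w,p'}$ is uniformly equivalent to the norm dual to $\|\cdot\|_{w,p}$ under the pairing of $\mathcal H$.

The aim of this section is the following inequality, where $\partial=\partial/\partial w$.

\begin{thm}\label{hardy}
Let $1<p'\leq2$ and $\gamma'>0$. For all $\Psi\in C_c^\infty(\HH;\mathcal M^{p'})$,
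$$\int_\HH\|\Psi(w)\|_{w,p'}^{p'}\,t^{-1-\gamma'}dw\leq C\int_\HH\|t\,\partial\Psi(w)\|_{w,p'}^{p'}\,t^{-1-\gamma'}dw .$$
\end{thm}

\subsection{An entropy estimate}
Give $\HH$ the metric $|dw|/t$ and fix an integer $d\geq1$. Consider the random walk that starts at $i$ and jumps to a uniformly chosen point of the circle of radius $2d$ around its position. Let $\sigma$ be its law after $d^2$ steps, and $\mathcal B$ the disc of centre $i$ and radius $2d^3+1$. A subharmonic function $f$ on $\mathcal B$ satisfies $f(i)\leq\int f\,d\sigma$. Each step lowers the mean of $\log t$ by $2\log\cosh d$, so
\begin{equation}\label{drift}
\int\log t\,d\sigma=-2d^2\log\cosh d .
\end{equation}
In this subsection and the next, $C$ depends only on $k$ and $p'$.

Each $w$ defines a Euclidean norm $|(a,b)|_w=t^{-1/2}|a+bw|$ on $\R^{2k}$. For $R>0$ and $l\in\R$, let $\mathcal P(w,l)$ be the tiling by cubes of side $Re^l$ in the orthonormal coordinates $(t^{-1/2}(a+b\Re w),t^{1/2}b)$. Given a bounded random vector in $\R^{2k}$, let $h(w,l)$ be the Shannon entropy of the tile that contains it.

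\begin{lem}\label{entropy}
We have $\int h(w,0)\,d\sigma(w)\geq h(i,0)-Cd^2$.
\end{lem}

\begin{proof}
If every tile of one tiling meets at most $C$ tiles of a second, the second entropy exceeds the first by at most $\log C$. Hence
\begin{equation}\label{lip}
|h(w,l)-h(w,l')|\leq C(1+|l-l'|),
\end{equation}
and a change of orthonormal coordinates changes $h$ by at most $C$.

Let $w_\pm$ be opposite points of the circle of radius $2d$ around $w$. The norms $|\cdot|_w$ are permuted by $SL(2,\R)$, in accordance with its action on $\HH$. So there are $|\cdot|_w$-orthonormal coordinates $(a,b)$ in which
$$|(a,b)|_{w_\pm}^2=e^{\pm2d}|a|^2+e^{\mp2d}|b|^2 .$$
Let $a_l$ and $b_l$ be the cubes of side $Re^l$ that contain the two components of the random vector. We apply the submodularity inequality
$${\rm Ent}(X,Z)+{\rm Ent}(Y,Z)\geq{\rm Ent}(X,Y,Z)+{\rm Ent}(Z)$$
to $X=a_{l-d}$, $Y=b_{l-d}$ and $Z=(a_{l+d},b_{l+d})$. It gives
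$$h(w_+,l)+h(w_-,l)\geq h(w,l-d)+h(w,l+d)-C .$$
Let $\bar h(w)$ be the mean of $h(w,l)$ over $0\leq l\leq d^2$, and average the last inequality over this interval. The mean of $h(w,l-d)+h(w,l+d)-2h(w,l)$ is $d^{-2}$ times a sum of two differences of integrals of $h$ over adjacent intervals of length $d$. By \eqref{lip}, it is $O(1)$. Therefore
$$\bar h(w_+)+\bar h(w_-)\geq2\bar h(w)-C .$$
Each step of the walk thus lowers the expectation of $\bar h$ by at most $C$. We conclude because $|\bar h(w)-h(w,0)|\leq Cd^2$.
\end{proof}

\subsection{A sub-mean value inequality}

\begin{lem}\label{submean}
Let $1<p'\leq2$. For every $d$ there are norms $\mathcal N_w$ on $\mathcal M^{p'}$ with the following properties.
\begin{enumerate}
\item $\mathcal N_w$ is equivalent to $\|\cdot\|_{w,p'}$, with constants that depend on $d$ but not on $w$, and $\mathcal N_{\phi(w)}(U_\phi G)=\mathcal N_w(G)$.
\item If $\Psi:\mathcal B\to\mathcal M^{p'}$ is antiholomorphic, then
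$$\log\mathcal N_i(\Psi(i))\leq\int\log\mathcal N_w(\Psi(w))\,d\sigma(w)+Cd^2 .$$
\end{enumerate}
\end{lem}

\begin{proof}
For $R\geq1$ and $L\geq R^2$, let $E_w=\{(a,b,x):|(a,b)|_w\leq R,\ |x|\leq L\}$. Its measure $|E|$ does not depend on $w$. Put
$$[f]_w=\Big(\int_\G\|f\|_{L^2(gE_w)}^{p'}dg\Big)^{1/p'},\qquad\mathcal N_w(G)=[V_wG]_w .$$
The covariance in (1) holds because $\alpha_\phi(E_w)=E_{\phi(w)}$. It reduces the equivalence of norms to the case $w=i$. There, one inequality is H\"older's. The other follows from $V_iG=(V_iG)*\varphi_{i,i}$, since the local suprema of a Schwartz function are integrable. We prove (2) in three steps.

\emph{Step 1: choice of $R$.} The set $E_w^2$ is covered by $C$ left translates of $E_w$. The set $hE_wh^{-1}$ is covered by $C(1+|h|_w)$ of them, where $|h|_w$ is the norm of the first two components of $h$. Thus right translation by $h^{-1}$ multiplies $[f]_w$ by at most $C(1+|h|_w)$. Choose $R$ so large that, for all $w\in\mathcal B$ and $L\geq R^2$,
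$$\int_{\G\setminus E_w}|\varphi_{i,w}(h)|(1+|h|_w)\,dh\leq1 .$$
Split $\varphi_{i,w}=\varphi'+\varphi''$, where $\varphi'$ is its restriction to $E_w$. Then $[f*\varphi'']_w\leq C[f]_w$. Convolution by $\varphi'$ has norm at most $2$ on $L^2$, so $\|f*\varphi'\|_{L^2(gE_w)}\leq2\|f\|_{L^2(gE_w^2)}$. We obtain
\begin{equation}\label{window}
[V_iG]_w\leq C[V_wG]_w\qquad(w\in\mathcal B).
\end{equation}

\emph{Step 2: choice of $L$.} Let $R'$ exceed the Euclidean diameter of $\{|(a,b)|_w\leq R\}$ for all $w\in\mathcal B$, and take $L=R'^2$. The left translates of $Q=[0,R')^{2k}\times[0,L)$ by the lattice $\Gamma=R'\Z^{2k}\times L\Z$ tile $\G$. The \emph{$w$-cells} are the sets $g_0((P\times\R)\cap Q)$, with $g_0\in\Gamma$ and $P\in\mathcal P(w,0)$. For $w\in\mathcal B$, each $w$-cell is covered by $C$ left translates of $E_w$, and each left translate of $E_w$ meets at most $C$ of the $w$-cells. Hence, with constants $C^{\pm1}$,
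\begin{equation}\label{cells}
[f]_w^{p'}\simeq|E|\sum_{w\text{-cells }T}\|f\|_{L^2(T)}^{p'} .
\end{equation}

\emph{Step 3: the estimate on one box.} Put $\kappa=p'/2\leq1$ and $f_w=|V_i\Psi(w)|^2$. For each $g$, the function $w\mapsto\log f_w(g)$ is subharmonic. Fix $g_0\in\Gamma$, write $f_w(T)=\int_Tf_w$, and let
$$Z_w(g_0)=Z_w=\sum f_w(T)^\kappa ,$$
the sum being over the $w$-cells $T\subset g_0Q$. Suppose that $Z_i>0$. Let $\mathbb P$ be the probability on $g_0Q$ whose density on each $i$-cell $T$ with $f_i(T)>0$ is
$$\pi=f_i\,f_i(T)^{\kappa-1}/Z_i .$$
Let $h$ be the entropy function of the $(a,b)$-component of $g_0^{-1}g$ under $\mathbb P$. Denote by $T$ the $w$-cell containing $g$. Jensen's inequality, applied first inside each cell and then over the cells, gives
\begin{align*}
\E\log\frac{f_w}\pi&\leq\E\log\frac{f_w(T)}{\mathbb P(T)}
=\frac1\kappa\,\E\log\frac{f_w(T)^\kappa}{\mathbb P(T)}-\frac{1-\kappa}\kappa\,h(w,0)\\
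&\leq\frac1\kappa\log Z_w-\frac{1-\kappa}\kappa\,h(w,0).
\end{align*}
For $w=i$, both inequalities are equalities. By subharmonicity,
$$\E\log\frac{f_i}\pi\leq\int\E\log\frac{f_w}\pi\,d\sigma(w).$$
Since $\kappa\leq1$, Lemma \ref{entropy} now yields
$$\log Z_i(g_0)\leq\int\log Z_w(g_0)\,d\sigma(w)+Cd^2 .$$
By H\"older's inequality for geometric means, the same estimate holds for $\sum_{g_0}Z_w(g_0)$. Together with \eqref{cells} and \eqref{window}, this proves (2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{hardy}]
Let $\Psi_1$ be antiholomorphic on $\mathcal B$. Lemma \ref{submean}, formula \eqref{drift} and Jensen's inequality give
$$\mathcal N_i(\Psi_1(i))^{p'}\leq e^{Cd^2-2\gamma'd^2\log\cosh d}\int\mathcal N_w(\Psi_1(w))^{p'}\,t^{-\gamma'}d\sigma(w).$$
Fix $d$ so large that the exponential is less than $2^{-2p'-1}$. From here on, constants may depend on $d$. We apply the inequality to $\Psi_1=\Psi-\Psi_0$, where
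$$\Psi_0(w)=\frac1\pi\int_{\mathcal B}\frac{\partial\Psi(w')}{\bar w-\bar w'}\,dw' .$$
Put $I(w)=\mathcal N_w(\Psi(w))^{p'}$ and $J(w)=\|t\,\partial\Psi(w)\|_{w,p'}^{p'}$. By H\"older's inequality,
$$\mathcal N_w(\Psi_0(w))^{p'}\lesssim\int_{\mathcal B}J(w')\,|w-w'|^{-1}dw'\qquad(w\in\mathcal B).$$
So there is a finite measure $\sigma'$ on $\mathcal B$, independent of $\Psi$, such that
$$I(i)\leq\frac12\int I(w)\,t^{-\gamma'}d\sigma(w)+\int J(w)\,d\sigma'(w).$$
Replacing $\Psi$ by $U_\phi^{-1}\Psi\circ\phi$ replaces $I$ and $J$ by $I\circ\phi$ and $J\circ\phi$. We integrate the resulting inequality against $t_0^{-1-\gamma'}dx_0\,dt_0$. For fixed $w$ and any $f\geq0$,
$$\int f(x_0+t_0w)\,t_0^{-1-\gamma'}dx_0\,dt_0=t^{\gamma'}\int f(x_0+it_0)\,t_0^{-1-\gamma'}dx_0\,dt_0 .$$
The first term on the right therefore becomes half of the left-hand side, which is finite. Absorbing it proves the theorem.
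\end{proof}

\section{The case of Lorentz cones. Proofs of the corollaries}

\subsection{The proof of Theorem \ref{B}}
Each of (2) and (3) implies (4), and (4) implies (1) by Theorem \ref{A}. It remains to deduce (2) and (3) from (1). Put $\alpha=\nu-\frac n2>-1$.

\emph{Step 1: $A^p_\nu$ as a kernel.} Every point of the tube is uniquely of the form $g\cdot(i\beta,0,w)$ with $\beta>0$. In these coordinates the weighted measure is $\beta^\alpha t^{\alpha+k}dg\,d\beta\,dw$. For fixed $(a,b,w)$, a holomorphic $F$ is a holomorphic function $f$ of $x+i\beta$.

We use the classical description of Bergman spaces of the half-plane as Besov spaces. For $1<p<\infty$,
$$\iint|f(x+i\beta)|^p\beta^\alpha dx\,d\beta\simeq\sum_{j\in\Z}2^{-j(\alpha+1)}\|f_j\|_{L^p(\R)}^p ,$$
where $f_j$ is the part of $f$ with spectrum in $[2^j,2^{j+1}]$. Conversely, functions $f_j$ with these spectra, for which the right-hand side is finite, sum to an element of the Bergman space.

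Let $F\in A^p_\nu\cap A^2_\nu$, and let $F_j$ be the corresponding parts of $F$. By the Paley--Wiener theorem \cite{BBGNPR},
\begin{equation}\label{rep}
F_j(2^{-j}z_1,2^{-j/2}\zeta,w)=\int G_j(w)\,e_z\,d\lambda\,d\eta ,
\end{equation}
where $G_j:\HH\to\mathcal H$ is holomorphic. We integrate the one-variable equivalence over $(a,b,w)$ and obtain
\begin{equation}\label{Z}
\|F\|_{A^p_\nu}^p\simeq\sum_j2^{-j(\alpha+k+2)}\int_\HH\|t^{-k/4}V_wG_j(w)\|_p^p\;t^{\alpha+k}\,dw .
\end{equation}
Let $Z^p$ be the space of sequences $G=(G_j)$ of measurable functions $\HH\to\mathcal M^p$ for which the right-hand side is finite. Put
$$T=t\bar\partial,\qquad Y^p=\{G\in Z^p:TG\in Z^p\},\qquad\mathcal K^p=\{G\in Z^p:TG=0\}.$$
The map $F\mapsto G$ is obtained by applying a multiple of $t^{k/4}V_w^*$ to the left-hand side of \eqref{rep}. It is thus bounded from $A^p_\nu$ to $Z^p$ and independent of $p$. Since $A^p_\nu\cap A^2_\nu$ is dense in $A^p_\nu$ \cite{BBGNPR}, its range lies in $\mathcal K^p$.

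Conversely, for $G\in\mathcal K^p$, formula \eqref{rep} makes sense as a pairing between $\mathcal M^p$ and $\mathcal M^{p'}$. It defines holomorphic functions $F_j$, whose sum satisfies \eqref{Z}. So $A^p_\nu$ is a retract of $\mathcal K^p$, through maps independent of $p\in(1,\infty)$.

In the same sense, $Z^p$ is a retract of $L^p$ of a fixed measure on $\Z\times\HH\times\G$, through $t^{-k/4}V_w$ and $t^{k/4}V_w^*$. Also, $Y^p$ is a retract of $Z^p\oplus Z^p$. To see this, let $\varrho\in C_c^\infty(\{|w|<\frac12\})$ equal $1$ near $0$, and put $\varrho_w(w')=\varrho((w'-w)/t)$. Expanding the derivative in
$$G(w)=\frac1\pi\int\frac{\bar\partial(\varrho_wG)(w')}{w-w'}\,dw'$$
gives $G=R_1G+R_2TG$. The operators $R_1$ and $R_2$ are bounded from $Z^p$ to $Y^p$, because their kernels are supported where $|w-w'|\leq t/2$.

\emph{Step 2: $T$ maps $Y^p$ onto $Z^p$ for $2\leq p<q^*$.} The $j$-th term of \eqref{Z} is a multiple of $\int\|G_j\|_{w,p}^p\,t^{\gamma-1}dw$, where
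$$\gamma=\alpha+1+k-\frac{pk}4=\frac k4(q^*-p)>0 .$$
We solve $Tu=W$ for each $j$ separately. Put $\gamma'=\gamma(p'-1)$. By H\"older's inequality and Theorem \ref{hardy}, for $\Psi\in C_c^\infty(\HH;\mathcal M^{p'})$,
$$\Big|\int\langle t^{-1}W,\Psi\rangle\,dw\Big|\lesssim\Big(\int\|W\|_{w,p}^p\,t^{\gamma-1}dw\Big)^{\frac1p}\Big(\int\|t\,\partial\Psi\|_{w,p'}^{p'}\,t^{-1-\gamma'}dw\Big)^{\frac1{p'}} .$$
The last factor is equivalent to the dual norm of $\partial\Psi$. The Hahn--Banach theorem therefore gives $u$ with $\bar\partial u=t^{-1}W$ and $\|u\|_{Z^p}\lesssim\|W\|_{Z^p}$.

\emph{Step 3: interpolation near a given exponent.} Fix $p\in(2,q^*)$ and $1<p_-<p<p_+<\infty$ with $\frac2p=\frac1{p_-}+\frac1{p_+}$. For $0<\vartheta\leq\frac12$, put
$$\frac1{p_\pm(\vartheta)}=\frac{1-\vartheta}{p_\pm}+\frac\vartheta{p_\mp}.$$
Calder\'on's product formula for Banach lattices \cite{Ca}, applied to the Orlicz spaces $L^{p_-}\cap L^{p_+}$ and $L^{p_-}+L^{p_+}$, gives
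$$[L^{p_-}\cap L^{p_+},L^{p_-}+L^{p_+}]_\vartheta=L^{p_-(\vartheta)}\cap L^{p_+(\vartheta)},$$
with constants independent of the measure. The same formula holds for the retracts $Y$ and $Z$. For $\vartheta=\frac12$ the spaces are $Y^p$ and $Z^p$, and $T$ is onto.

It remains onto for $\vartheta$ close to $\frac12$. Indeed, write $W=f(\vartheta)$ with $f$ a nearly optimal Calder\'on function. Solve $Tu=f(\frac12)$, and write $u=g(\frac12)$ in the same way. Since $f-Tg$ vanishes at $\frac12$, Schwarz's lemma gives
$$\|W-Tg(\vartheta)\|\leq C|\vartheta-\tfrac12|\,\|W\| ,$$
and we iterate.

Fix such a $\vartheta<\frac12$, and rename the exponents $p_\pm(\vartheta)$ as $p_\pm$. No constant above changes when the underlying measure is multiplied by a positive number. So for every $\rho>0$ and $W\in Z^{p_-}\cap Z^{p_+}$, there is a solution of $Tu=W$ with
$$\|u\|_{Y^{p_-}}+\rho\|u\|_{Y^{p_+}}\leq C\big(\|W\|_{Z^{p_-}}+\rho\|W\|_{Z^{p_+}}\big).$$
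Suppose that $TG=0$ and $G=G^-+G^+$ with $G^\pm\in Y^{p_\pm}$. We apply this to $W=TG^-=-TG^+$, and write $G=(G^--u)+(G^++u)$. Both terms are in the kernel of $T$. Hence the $K$-functionals of $G$ for $(\mathcal K^{p_-},\mathcal K^{p_+})$ and for $(Y^{p_-},Y^{p_+})$ are equivalent. Since the $Y^p$ interpolate, so do the $\mathcal K^p$ and their retracts $A^p_\nu$. This proves assertion (3), for all $\theta$, for the couple of exponents $(p_-,p_+)$.

\emph{Step 4: conclusion.} Assertions (2) and (3) hold for $1\leq p_0<p_1<q_\nu$. In this range, a weighted Bergman projector with a large enough weight projects $L^{p_0}_\nu$ and $L^{p_1}_\nu$ boundedly onto the Bergman spaces \cite{BBGNPR}. Recall that $q_\nu>2$.

We use Wolff's theorem \cite{W,JNP}. It states that if $X_1\cap X_4\subset X_2\cap X_3$, $X_2=(X_1,X_3)_{\theta_2,q_2}$ and $X_3=(X_2,X_4)_{\theta_3,q_3}$, then $X_2$ and $X_3$ are real interpolation spaces of $(X_1,X_4)$, with the same second indices and the parameters dictated by reiteration. It also holds for the complex method.

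With the reiteration theorem, it shows that if (3) holds for all $\theta$ on two overlapping intervals of exponents, then it holds on their union. By Step 3 and compactness, (3) holds for all $1\leq p_0<p_1<q^*$.

If $p_0>1$, then $A^{p_0}_\nu$, $A^p_\nu$ and $A^{p_1}_\nu$ are real interpolation spaces, with second indices $p_0$, $p$ and $p_1$, of one couple $(A^1_\nu,A^{p_2}_\nu)$ with $p_1<p_2<q^*$. The mixed reiteration theorem \cite[Theorem 4.7.2]{BL} gives (2). The case $p_0=1$ follows by applying Wolff's theorem for the complex method to the overlapping ranges $[1,q_\nu)$ and $(1,q^*)$. \qed

\subsection{The proof of Corollary \ref{C}}
If $\O$ is not a product of half-lines, Theorem \ref{A} applies with $\nu=\tau$. Otherwise $D$ is a product of domains of rank one, whose Bergman projector is bounded on $L^p$ for $1<p<\infty$. This proves (1).

In (2), the necessity is Theorem \ref{A}. For $2\leq q<2q_\nu=q^*$, the Bergman projector is bounded from $L^{2,q}_\nu(D)$ onto $A^{2,q}_\nu(D)$, and it is the identity on the latter space. See \cite{Na} and \cite[Theorem 2.2 and Proposition 3.13]{BGN17}. The sufficiency follows. \qed

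\subsection{The proof of Corollary \ref{D}}
Let $\mathcal C:D\to\mathcal D$ be the Cayley transform from the Siegel realization \cite{KW}. Put $\nu=\alpha+\frac nr$, so that $q^*=4+\frac{4(\alpha+1)}k$. Up to a constant factor, $G\mapsto J^{1/p}\,G\circ\mathcal C$ is an isometry of $A^p_\alpha(\mathcal D)$ onto $A^p_\nu(D)$. Here $J$ is a fixed negative power of $\Delta(\mathbf e-iz)$, with $\mathbf e$ the identity. It satisfies $|J|\leq1$ and $J(0)=1$, and its argument is bounded.

Suppose that \eqref{main} holds on $\mathcal D$. Then so does \eqref{K}. Given $F\in A^p_\nu(D)$, apply \eqref{K} to the composition of $F(z/\eps,u/\sqrt\eps)$ with $\mathcal C^{-1}$, and undo the dilation. After rescaling $\rho$, we obtain $F=F^0_\eps+F^1_\eps$ with
$$\|J(\eps\,\cdot)^{1/p_0}F^0_\eps\|_{p_0}+\rho\|J(\eps\,\cdot)^{1/p_1}F^1_\eps\|_{p_1}\leq C\rho^\theta\|F\|_p .$$
As $\eps\to0$, Montel's theorem and Fatou's lemma give \eqref{K} on $D$. By Theorem \ref{A}, $p_1<q^*$.

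Conversely, let $\mathcal D$ be a Lie ball and $p_1<q^*$. Put $\frac1{p(\varsigma)}=\frac{1-\varsigma}{p_0}+\frac\varsigma{p_1}$. Multiply Calder\'on functions on the tube by $e^{(\varsigma-\theta)^2}J^{-1/p(\varsigma)}$ and compose with $\mathcal C^{-1}$. Since $\arg J$ is bounded, this is a bounded map between the Calder\'on spaces; it suffices to check this on the dense class of finite sums of scalar functions times elements of $A^{p_0}_\nu\cap A^{p_1}_\nu$. Theorem \ref{B} then gives $A^p_\alpha(\mathcal D)\subset[A^{p_0}_\alpha,A^{p_1}_\alpha]_\theta$. The opposite inclusion is inherited from Lebesgue spaces. \qed

\end{document}
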